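\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\bE}{\mathbb E}
\newcommand{\bR}{\mathbb R}
\newcommand{\bX}{\mathbf X}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\argmin}{arg\,min}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the error bound for square-root\\ matrix estimation with unknown noise level}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Randomly chosen entries of a low-rank matrix $A_0$ are observed with noise of unknown level $\sigma$. Ga\"iffas and Klopp showed that a square-root estimator with a nuclear norm penalty recovers $A_0$ at the rate available when $\sigma$ is known. We give a short proof of their theorem. Its deterministic part rests on two applications of Pythagoras' theorem, one to the noise and one to the estimation error. The proof also shows that their condition linking the rank and the spikiness of $A_0$ can be dropped. Their oracle inequalities and their bound for matrix regression follow by the same method.
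\end{abstract}

\section{Introduction}

This paper concerns the estimation of a large low-rank matrix from noisy data when the noise level $\sigma$ is \textit{unknown}. We consider two models: matrix completion, where a random sample of the entries is observed, and multivariate linear regression.

For matrix completion with known $\sigma$, Koltchinskii, Lounici and Tsybakov \cite{KLT} soft-threshold the singular values of the rescaled data matrix, at a level that depends on $\sigma$. The resulting rate is minimax up to a logarithm. Following the square-root lasso \cite{BCW}, Ga\"iffas and Klopp \cite{GK} removed the square from the fitting criterion and obtained the same rate with a tuning parameter free of $\sigma$. Their main result, Theorem~2 of \cite{GK}, is the theorem that we reprove.

The original proof adapts the subdifferential argument of \cite{KLT}. It splits the error along the singular subspaces of a comparison matrix, bounds the residual from below in a separate lemma, and absorbs a remainder by restricting the rank. Its stochastic part imports an operator norm bound from \cite{KLT}. It then expands the squared Frobenius norm of the noise into six random sums, whose control requires a further lemma on repeated observations.

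Our argument has three steps. The estimator is a soft thresholding at a random level $t$. If its rank exceeded that of $A_0$, then $t$ would lie below the operator norm of the noise, and the Frobenius norm of the noise would be too small. Once the rank is bounded, the error bound is immediate. No subdifferential is computed and no remainder has to be absorbed. In the stochastic part we centre the observations \textit{before} expanding the Frobenius norm. The cross terms are then uncorrelated, and repeated observations need no treatment. We use no lemma of \cite{GK} or \cite{KLT}.

Several ingredients are known. The passage from a square-root criterion to a squared criterion with a data-driven penalty underlies the scaled lasso \cite{SZ}. For the nuclear norm it appears in Beyhum and Gautier \cite{BG}, who bound the error and the rank of a square-root estimator for panel data, with an analysis based on compatibility constants. Deng, Li and Zhang \cite{DLZ} give the minimizer in closed form, for algorithmic purposes. The inequality $\rank(\hat A)\le 1/\lambda^2$, which we reprove, is from \cite{GK}. For a threshold known to exceed the noise, it is standard to bound the error through its rank and operator norm; see, e.g., \cite{BSW,RH}. Our variance computation is the classical one for $U$-statistics \cite{Hoeffding}, and our operator norm bound follows the proof of the matrix Bernstein inequality in \cite{Tropp}. The step that we have not seen elsewhere is inequality \eqref{key}, which controls the rank at the random threshold with no assumption on $A_0$. The square-root estimators of \cite{Klopp,LW,YM} are built from the residuals on the observed entries, and differ from the one studied here.

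\subsection{Layout of the paper}
Section~\ref{notation} collects the notation and the standard facts that we quote. Section~\ref{completion} treats matrix completion; the main results are Theorem~\ref{main} and Corollary~\ref{cor}. Their proofs need only Appendices~\ref{appA}--\ref{appC}. Section~\ref{regression} and Appendix~\ref{appD} treat matrix regression and the oracle inequalities. Statements of \cite{GK} are quoted from its arXiv version.

\subsection{Notation}\label{notation}
We write $\langle A,B\rangle=\tr(A^TB)$. The singular values of $A$ are $\sigma_1(A)\ge\sigma_2(A)\ge\cdots$, and $\norm A_1$, $\norm A_2$, $\norm A_\infty$ are its nuclear, Frobenius and operator norms. The largest absolute value of an entry is $\norm A_{\sup}$. Projectors are orthogonal, $P^\perp=I-P$, and $\preceq$ is the semidefinite order. For $m_1\times m_2$ matrices we put
\[
m=m_1+m_2,\qquad N=m_1m_2,\qquad d=m_1\wedge m_2,\qquad L=\log m,
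\]
where $\wedge$ and $\vee$ denote minimum and maximum. For any projector $P$, Pythagoras' theorem gives
\begin{equation}\label{pyth}
\norm B_2^2\le \rank(P)\,\norm B_\infty^2+\norm{P^\perp B}_2^2 .
\end{equation}
We also use the following facts.
\begin{itemize}
\item[(F1)] (Weyl; Eckart--Young.) If $\rank(A)\le r$, then $\sigma_{r+1}(B)\le\norm{B-A}_\infty$ and $\sum_{j>r}\sigma_j(B)^2\le\norm{B-A}_2^2$.
\item[(F2)] (\cite[Theorem 2.1]{CCS}.) If $B=\sum_j s_ju_jv_j^T$ is a singular value decomposition and $t\ge0$, the unique minimizer of $A\mapsto\norm{B-A}_2^2+2t\norm A_1$ is $\sum_j(s_j-t)_+u_jv_j^T$.
\item[(F3)] (\cite[Lemma 3.4]{Tropp}.) Independent symmetric random matrices $G_i$ with finite exponential moments satisfy $\bE\tr\exp(\sum_iG_i)\le\tr\exp(\sum_i\log\bE e^{G_i})$.
\item[(F4)] (Bernstein; \cite[Proposition 5.16]{Vershynin}.) Let $\zeta_1,\dots,\zeta_n$ be independent, with $(\bE|\zeta_i|^p)^{1/p}\le Cp$ for all $p\ge1$, and let $\varepsilon>0$. Then $|\sum_i(\zeta_i-\bE\zeta_i)|\le\varepsilon n$ with probability at least $1-2e^{-cn}$, where $c>0$ depends only on $C$ and $\varepsilon$.
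\end{itemize}

\section{Matrix Completion}\label{completion}

Let $A_0\in\bR^{m_1\times m_2}$ have rank $r$. The data are
\[
Y_i=\langle X_i,A_0\rangle+\sigma\xi_i,\qquad i=1,\dots,n,
\]
where $\sigma>0$, the $X_i$ are independent and uniform on the $N$ matrices $e_je_k^T$, and the $\xi_i$ are i.i.d.\ and independent of the design. As in \cite{GK}, we assume that
\begin{equation}\label{model}
\norm{A_0}_{\sup}\le a,\qquad \bE\xi_i=0,\qquad\bE\xi_i^2=1,\qquad \bE e^{x\xi_i}\le e^{x^2/(2K)}\quad(x\in\bR),
\end{equation}
\begin{equation}\label{size}
8d\log^2m<n\le N/4 .
\end{equation}
(In \cite{GK} the exponential bound is written for $x>0$, but it is used there for both tails.) Expansion at $x=0$ shows that $K\le1$. Condition \eqref{size} forces $m>32\log^2m$. Starting from $m\ge2$, this gives $m\ge16$ and then $m>245$. Hence $L>5$ and $N>32L^2>800$.

Put $S=\sum_{i=1}^nY_iX_i$ and $\bX=(N/n)S$. The estimator of \cite{GK} is any
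\begin{equation}\label{estimator}
\hat A\in\argmin_{A\in\bR^{m_1\times m_2}}\big\{\norm{\bX-A}_2+\lambda\norm A_1\big\}.
\end{equation}
Our first result is deterministic and holds for arbitrary matrices $\bX$ and $A_0$. We prove it in Appendix~\ref{appA}.

\begin{Theorem}\label{det}
Let $Z=\bX-A_0$, and let $\lambda>0$ satisfy $\lambda\norm Z_2\ge\sqrt2\,\norm Z_\infty$. Then $\rank(\hat A)\le r$ and
\[
\norm{\hat A-A_0}_2^2\le r\Big\{\big(\lambda\norm\bX_2+\norm Z_\infty\big)^2+\norm Z_\infty^2\Big\}.
\]
\end{Theorem}

To apply it we need two norms of $W=S-\bE S=(n/N)Z$. Define nonnegative numbers by
\[
\mu^2=\frac{\norm{A_0}_2^2}{N},\qquad \tau^2=\sigma^2+\mu^2,\qquad b^2=\sigma^2+a^2,\qquad \nu^2=\frac{\sigma^2}{K}+a^2,\qquad \eta^2=\frac{nL}{d}.
\]
The next two lemmas assume \eqref{model} and \eqref{size}. They are proved in Appendices~\ref{appB} and~\ref{appC}.

\begin{lemma}\label{op}
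With probability at least $1-1/m$ we have $\norm W_\infty\le2.3\,\nu\eta$. For this, the exponential bound in \eqref{model} is needed only when $|x|\le(2L)^{-1/2}$.
\end{lemma}

\begin{lemma}\label{frob}
With probability at least $1-180\,b^2/(\tau^2N)-2e^{-c_2n}$ we have
\[
\norm W_2\ge0.9\,\tau\sqrt n\qquad\text{and}\qquad 0<\norm S_2\le1.2\,\tau\sqrt n .
\]
Here $c_2>0$ depends only on $K$ and $a/\sigma$.
\end{lemma}

We take the regularization parameter of \cite{GK}, namely
\begin{equation}\label{lambda}
\lambda=2c_*\sqrt{\frac{L}{d}}+4a\sqrt{\frac{2nL}{d}}\,\frac1{\norm S_2},
\end{equation}
with the convention that $\hat A=0$ if $S=0$. Theorem~2 of \cite{GK} assumes in addition that
\begin{equation}\label{spiky}
\frac{\rho}{\sqrt r}\ge2c_*\sqrt{\frac Ld}+\frac{4a}{\mu}\sqrt{\frac{2L}{d}}\qquad\text{for some }\rho<1 .
\end{equation}
It asserts that, with probability at least $1-4/m-c_1e^{-c_2n}$, the bound \eqref{bound} below holds with $C$ equal to
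\begin{equation}\label{Cstar}
C_*=\frac{16\big(2c_*\sigma^2+(18+2c_*)a^2\big)}{(1-\rho)^2},
\end{equation}
for a constant $c_*$ depending only on $K$ and constants $c_1,c_2$ depending only on $K,a,\sigma$. The decimals in our lemmas are chosen so as to recover this constant.

\begin{Theorem}\label{main}
Assume \eqref{model} and \eqref{size}, and define $\lambda$ by \eqref{lambda} with any $c_*\ge\sqrt{3.8/K}$. With probability at least $1-1/m-180\,b^2/(\tau^2N)-2e^{-c_2n}$, we have $\rank(\hat A)\le\rank(A_0)$ and
\begin{equation}\label{bound}
\frac{1}{m_1m_2}\norm{\hat A-A_0}_2^2\le C\,\frac{m_1\vee m_2}{n}\,\rank(A_0)\log m,
\end{equation}
where $C=16\big(c_*^2\sigma^2+(18+c_*^2)a^2\big)$. If \eqref{spiky} holds, the probability is at least $1-4/m-2e^{-c_2n}$.
\end{Theorem}

\begin{proof}
We work on the events of Lemmas~\ref{op} and~\ref{frob}. There $\norm W_2\ge\frac34\norm S_2$, so
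\[
\lambda\norm W_2\ge\big(1.8\,c_*\tau+3\sqrt2\,a\big)\eta\ge3.5\big(\sigma/\sqrt K+a\big)\eta\ge3.5\,\nu\eta\ge\sqrt2\,\norm W_\infty .
\]
Thus Theorem~\ref{det} applies. Since $\tau\le b$ and $\nu\le b/\sqrt K$, we also have
\[
\lambda\norm S_2\le\big(2.4\,c_*b+4\sqrt2\,a\big)\eta,\qquad\norm W_\infty\le1.18\,c_*b\,\eta .
\]
Using $(x+y)^2\le\frac98x^2+9y^2$, we obtain
\[
\frac{\norm{\hat A-A_0}_2^2}{N}\le\frac{rN\eta^2}{n^2}\Big\{\big(3.58\,c_*b+4\sqrt2\,a\big)^2+(1.18\,c_*b)^2\Big\}\le\frac{rN\eta^2}{n^2}\big(16c_*^2b^2+288a^2\big).
\]
This is \eqref{bound}, because $N\eta^2/n^2=(m_1\vee m_2)L/n$.

Finally, $\mu\le a$ and \eqref{spiky} give $b^2/\tau^2\le a^2/\mu^2\le d/(32L)$. As $N\ge dm/2$ and $L>5$, it follows that $180\,b^2/(\tau^2N)\le3/m$.
\end{proof}

For $c_*=2$ we have $c_*^2=2c_*$, so $C=(1-\rho)^2C_*\le C_*$. If $K\ge0.95$, and in particular for Gaussian noise, Theorem~\ref{main} therefore contains the theorem of \cite{GK}, with $c_*=c_1=2$. By enlarging $c_1$ we can keep $c_*=2$ for every $K$ and also drop \eqref{spiky}.

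\begin{corollary}\label{cor}
Assume \eqref{model} and \eqref{size}, and take $c_*=2$ in \eqref{lambda}. With probability at least $1-4/m-c_1e^{-c_2n}$, the bound \eqref{bound} holds with $C=16\big(2c_*\sigma^2+(18+2c_*)a^2\big)$. The constants $c_1,c_2>0$ depend only on $K$ and $a/\sigma$.
\end{corollary}

\begin{proof}
If $d<16L$, then $\lambda>1$, and $\hat A=0$ by \eqref{rank}. The left side of \eqref{bound} is then at most $a^2r$, while the right side is at least $4CrL/d\ge Cr/4\ge a^2r$.

Now let $d\ge16L$, so that $N\ge8mL$. Taylor's formula gives $\bE e^{x\xi_i}\le1+x^2/2+C_K|x|^3$ for $|x|\le1$, with $C_K$ depending only on $K$. Hence there is $m_0=m_0(K,a/\sigma)$ such that, for $m\ge m_0$,
\[
\frac{180\,b^2}{\tau^2N}\le\frac{180(1+a^2/\sigma^2)}{8mL}\le\frac3m
\qquad\text{and}\qquad
\bE e^{x\xi_i}\le e^{x^2/1.9}\quad\text{for }|x|\le(2L)^{-1/2}.
\]
For such $m$, Lemma~\ref{op} holds with $0.95$ in place of $K$, and the proof of Theorem~\ref{main} applies with $c_*=2$. If $m<m_0$, then $n<m_0^2$, and the choice $c_1=2e^{c_2m_0^2}$ leaves nothing to prove.
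\end{proof}

The constant $c_1$ of the corollary can be very large, so Theorem~\ref{main} is the useful statement in moderate dimensions. Both show that a restriction on the rank, which \cite{GK} suggests may be the cost of an unknown $\sigma$, is not needed in this model.

We add two points of comparison with \cite{GK}. First, the oracle inequality there requires $\lambda\norm Z_2\ge3\norm Z_\infty$, whereas the lemmas there give this inequality for \eqref{lambda} only without the factor $3$. Theorem~\ref{det} requires the factor $\sqrt2$, which lets us keep \eqref{lambda} as printed.

Second, for $c_*>2$, such as the value $6.5$ proposed in \cite{GK} for Gaussian noise, we obtain $c_*^2$ where \eqref{Cstar} has $2c_*$. The first display in the proof of Theorem~2 of \cite{GK} is also quadratic in $c_*$, and no bound linear in $c_*$ can hold for all $c_*$. To see this, take Gaussian noise, let every entry of $A_0$ equal $a>0$, and let $m_1=m_2\to\infty$ with $n=\lfloor N/4\rfloor$. On the event of Theorem~\ref{main}, $\hat A$ has rank $0$ or $1$. In the first case the normalized error is $a^2$, which does not tend to zero. In the second case, in the notation of Appendix~\ref{appA}, inequality \eqref{key} gives $t\ge\lambda\norm Z_2-\sqrt2\,\delta$, whence $\norm{\hat A-A_0}_2\ge t-\delta\ge(1.8c_*-6)\,b\eta N/n$. So for large $c_*$ the constant in \eqref{bound} must be at least $(1.8c_*-6)^2b^2$.

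\section{Matrix Regression}\label{regression}

We now observe $U=VA_0+E$, where $V$ is a fixed $n\times m_1$ design and $E$ is an $n\times m_2$ noise matrix. The estimator of \cite{GK} is any
\[
\hat A\in\argmin_{A\in\bR^{m_1\times m_2}}\big\{\norm{U-VA}_2+\lambda\norm{VA}_1\big\},\qquad\lambda>0.
\]
In this section $r=\rank(VA_0)$, $\ell=\rank(V)$, and $P_V$ is the projector on the column space of $V$. The next theorem is deterministic and is proved in Appendix~\ref{appD}.

\begin{Theorem}\label{oracle}
Suppose that $\lambda^2r<1$ and that $\lambda\norm E_2\ge\kappa\norm{P_VE}_\infty$ for some $\kappa\in(1,\sqrt2\,]$. Put $T=\lambda\norm E_2/\sqrt{1-\lambda^2r}$. Then
\begin{equation}\label{reg1}
\norm{V(\hat A-A_0)}_2^2\le\Big(4+\frac1{\kappa^2-1}\Big)T^2r .
\end{equation}
If $\kappa=\sqrt2$, then also
\begin{equation}\label{reg2}
\norm{V(\hat A-A_0)}_2^2\le\inf_{A}\Big\{\norm{V(A-A_0)}_2^2+4T^2\rank(VA)\Big\}.
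\end{equation}
\end{Theorem}

Theorem~3 of \cite{GK} assumes $\lambda\norm E_2\ge3\norm{P_VE}_\infty$ and $\lambda\sqrt{2r}\le\rho<1$. Then $T\le\lambda\norm E_2/(1-\rho)$, so \eqref{reg2} implies that theorem, with leading constant $1$ instead of $(1-\rho)^{-1}$. The case $V=I$, $U=\bX$ gives Theorem~1 of \cite{GK}. Their Theorem~4 is contained in the following statement, where $\gamma$ stands for their $(1+\beta)/(1-\alpha)$.

\begin{Theorem}\label{gauss}
Let the entries of $E$ be independent $N(0,\sigma^2)$. Take $\lambda=\gamma(\sqrt{m_2}+\sqrt\ell)/\sqrt{nm_2}$ with $\gamma>1$, and suppose that $2\lambda^2r\le1$. With probability at least $1-2e^{-c(m_2+\ell)}$,
\[
\norm{V(\hat A-A_0)}_2^2\le C\sigma^2(m_2+\ell)\rank(VA_0),
\]
where $c,C>0$ depend only on $\gamma$.
\end{Theorem}

\begin{proof}
Let $\kappa=\gamma^{1/3}\wedge\sqrt2$. In an orthonormal basis of the column space of $V$, the matrix $P_VE/\sigma$ is an $\ell\times m_2$ standard Gaussian matrix. Its operator norm exceeds $\sqrt{m_2}+\sqrt\ell+x$ with probability at most $e^{-x^2/2}$ for $x>0$ \cite[Theorem II.13]{DS}. Combine this with (F4) for the squared entries of $E/\sigma$, and note that $2nm_2\ge m_2+\ell$. We find that
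\[
\norm{P_VE}_\infty\le\kappa\sigma(\sqrt{m_2}+\sqrt\ell),\qquad \kappa^{-1}\sigma\sqrt{nm_2}\le\norm E_2\le2\sigma\sqrt{nm_2},
\]
except with probability at most $1\wedge3e^{-2c(m_2+\ell)}\le2e^{-c(m_2+\ell)}$ for some $c=c(\gamma)>0$. On this event $\lambda\norm E_2\ge\gamma\kappa^{-2}\norm{P_VE}_\infty\ge\kappa\norm{P_VE}_\infty$ and $T^2\le16\gamma^2\sigma^2(m_2+\ell)$. Now apply \eqref{reg1}.
\end{proof}

\appendix

\section{Proof of Theorem \ref{det}}\label{appA}

Let $\bX=\sum_js_ju_jv_j^T$ be a singular value decomposition with $s_1\ge s_2\ge\cdots$, and put
\[
\delta=\norm Z_\infty,\qquad k=\rank(\hat A),\qquad R=\norm{\bX-\hat A}_2,\qquad t=\lambda R.
\]
Comparison with $A=0$ in \eqref{estimator} shows that $t\le\lambda\norm\bX_2$.

\medskip\noindent\textbf{Step 1: the form of the estimator.}
For every $A$, the minimality of $\hat A$ gives
\[
\norm{\bX-A}_2^2-R^2\ge2R\big(\norm{\bX-A}_2-R\big)\ge2t\big(\norm{\hat A}_1-\norm A_1\big).
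\]
By (F2), $k$ is the number of $s_j$ that exceed $t$, and
\begin{equation}\label{soft}
\hat A=\sum_{j\le k}(s_j-t)u_jv_j^T,\qquad\norm{\bX-\hat A}_\infty\le t,\qquad \frac{t^2}{\lambda^2}=R^2=kt^2+\sum_{j>k}s_j^2 .
\end{equation}
Subtracting $\varepsilon\sum_{j\le k}u_jv_j^T$ from $\hat A$, for small $\varepsilon>0$, lowers the penalty in \eqref{estimator} by $\lambda k\varepsilon$ and raises the first term by at most $\sqrt k\,\varepsilon$. Hence
\begin{equation}\label{rank}
\lambda^2k\le1 .
\end{equation}

\medskip\noindent\textbf{Step 2: the rank.}
Let $P$ project on the span of $u_1,\dots,u_k$ and the columns of $A_0$. Then $P^\perp Z=P^\perp\sum_{j>k}s_ju_jv_j^T$. So \eqref{pyth} and \eqref{soft} give
\begin{equation}\label{key}
\lambda^2\norm Z_2^2\le\lambda^2(k+r)\,\delta^2+(1-\lambda^2k)\,t^2 .
\end{equation}
Suppose that $k>r$. Then $t<s_{r+1}\le\delta$ by (F1). In view of \eqref{rank}, the right side of \eqref{key} is at most $(1+\lambda^2r)\delta^2<2\delta^2$, contrary to the hypothesis. Thus $k\le r$.

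\medskip\noindent\textbf{Step 3: the error.}
The matrix $H=\hat A-A_0=Z-(\bX-\hat A)$ satisfies $\norm H_\infty\le t+\delta$. By \eqref{soft}, $\hat A=\bX F$, where $F=\sum_{j\le k}(1-t/s_j)v_jv_j^T$ has $\norm F_2^2\le k$. If $Q$ projects on the column space of $A_0$, then $Q^\perp H=Q^\perp\bX F=Q^\perp ZF$. So \eqref{pyth} gives
\begin{equation}\label{err}
\norm H_2^2\le r(t+\delta)^2+k\delta^2 .
\end{equation}
Since $k\le r$ and $t\le\lambda\norm\bX_2$, the theorem follows. \qed

\section{Proof of Lemma \ref{op}}\label{appB}

Put $z=2L/(1.15\,\eta)$, $\theta=z/\nu$ and $\phi(x)=e^x-1-x$. By \eqref{size}, $1.15z<(2L)^{-1/2}<10^{-1/2}$. Hence $z<0.275$, $e^z<1.15^2$ and $\theta\sigma\le z<(2L)^{-1/2}$.

Fix a sign, and write $p=\pm\theta\langle X_i,A_0\rangle$ and $q=\theta^2\sigma^2/(2K)$. Then $p^2+2q\le z^2$. As $x-x^2/2$ increases on $[0,1]$, we also have $|p|+q\le|p|+(z^2-p^2)/2\le z$. Therefore
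\begin{equation}\label{scalar}
\bE\big[\phi(\pm\theta Y_i)\mid X_i\big]\le\phi(p)+e^p(e^q-1)\le\Big(\frac{p^2}2+q\Big)e^{|p|+q}\le\frac{z^2e^z}{2}\le\frac{2dL}{n}.
\end{equation}
Let
\[
J_i=\begin{pmatrix}0&X_i\\X_i^T&0\end{pmatrix},\qquad G_i=\theta Y_iJ_i .
\]
The eigenvalues of $J_i$ lie in $\{0,1,-1\}$, so \eqref{scalar} gives $\bE[\phi(G_i)\mid X_i]\preceq(2dL/n)J_i^2$. Moreover $\bE J_i^2=\diag(I_{m_1}/m_1,I_{m_2}/m_2)\preceq I/d$. Using $\log x\le x-1$, we get
\[
\log\bE e^{G_i}-\bE G_i\preceq\bE\phi(G_i)\preceq(2L/n)\,I .
\]
The largest eigenvalue of $\sum_i(G_i-\bE G_i)$ is $\theta\norm W_\infty$. Applying (F3) to $G_1,\dots,G_n$ and the constant matrix $-\sum_i\bE G_i$, we obtain $\bE e^{\theta\norm W_\infty}\le me^{2L}=m^3$. Since $\theta\cdot2.3\,\nu\eta=4L$, Markov's inequality finishes the proof. \qed

\section{Proof of Lemma \ref{frob}}\label{appC}

Write $W=\sum_iW_i$, where the $W_i=Y_iX_i-A_0/N$ are independent and centred. We have $\bE\norm{W_i}_2^2=\tau^2-\mu^2/N$ and $\norm{\bE S}_2^2=n^2\mu^2/N\le n\tau^2/4$. For any fixed matrix $B$,
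\begin{equation}\label{cov}
\bE\langle W_i,B\rangle^2\le\bE\big[Y_i^2\langle X_i,B\rangle^2\big]\le b^2\norm B_2^2/N .
\end{equation}
Expand $\norm W_2^2=T_1+T_2$ and $\norm S_2^2=\norm{\bE S}_2^2+T_1+T_2+T_3$, where
\[
T_1=\sum_i\norm{W_i}_2^2,\qquad T_2=2\sum_{i<j}\langle W_i,W_j\rangle,\qquad T_3=2\sum_i\langle W_i,\bE S\rangle .
\]
Since $\norm{W_i}_2/\tau\le|\xi_i|+2a/\sigma$ and $\xi_i$ is sub-Gaussian, (F4) gives $|T_1-\bE T_1|\le n\tau^2/50$ with probability at least $1-2e^{-c_2n}$.

The summands of $T_2$ and $T_3$ are centred. Any two of them are uncorrelated, because some $W_i$ occurs in exactly one of the two. By \eqref{cov},
\[
\bE T_2^2\le2n^2b^2\tau^2/N,\qquad\bE(T_2+T_3)^2\le3n^2b^2\tau^2/N .
\]
By Chebyshev's inequality, $|T_2|$ and $|T_2+T_3|$ are both at most $n\tau^2/6$ with probability at least $1-180\,b^2/(\tau^2N)$. On the intersection of these events, since $N>800$,
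\[
\frac{\norm W_2^2}{n\tau^2}\ge1-\frac1{800}-\frac1{50}-\frac16>0.9^2,\qquad
\frac{\norm S_2^2}{n\tau^2}\le\frac14+1+\frac1{50}+\frac16<1.2^2 .
\]
Finally $S\ne0$, because $\norm W_2>\norm{\bE S}_2$. \qed

\section{Proof of Theorem \ref{oracle}}\label{appD}

Put $B_0=VA_0$, $\hat B=V\hat A$, $Z=P_VE$ and $\bX=P_VU=B_0+Z$. Let $s_j,u_j,v_j$ and $\delta$ be as in Appendix~\ref{appA}, and set
\[
k=\rank(\hat B),\qquad t=\lambda\norm{U-\hat B}_2,\qquad h=\norm{P_V^\perp E}_2,\qquad H=\hat B-B_0 .
\]
On the subspace $\{B:P_VB=B\}$ we have $\norm{U-B}_2^2=h^2+\norm{\bX-B}_2^2$. As in Step~1, $\hat B$ minimizes $\norm{\bX-B}_2^2+2t\norm B_1$ on this subspace. The subspace contains every $u_jv_j^T$ with $s_j>0$. So $\hat B$ is the soft thresholding of $\bX$ at level $t$, inequality \eqref{rank} holds, and
\[
\frac{t^2}{\lambda^2}=h^2+\sum_j(s_j\wedge t)^2=h^2+kt^2+\sum_{j>k}s_j^2 .
\]
By (F1), the middle expression is at most $h^2+rt^2+\norm Z_2^2=rt^2+\norm E_2^2$. Hence $t\le T$. Also $\delta\le T/\kappa$ by hypothesis.

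Step~2 now yields \eqref{key} with $\norm E_2$ in place of $\norm Z_2$, and Step~3 yields \eqref{err}. From \eqref{key} and \eqref{rank},
\begin{equation}\label{low}
t<\delta\quad\Longrightarrow\quad\lambda^2r\ge\kappa^2-1 .
\end{equation}
If $k>r$, then $t<\delta$ by (F1), and so $k\le\lambda^{-2}\le r/(\kappa^2-1)$. The same bound on $k$ holds if $k\le r$, since $\kappa^2\le2$. Substitution in \eqref{err} proves \eqref{reg1}.

Now let $\kappa=\sqrt2$. Since $\lambda^2r<1$, \eqref{low} shows that $t\ge\delta$. Fix $A$, let $Q$ project on the column space of $VA$, and put $q=\rank(VA)$. For $j\le k$ set $p_j=\norm{Q^\perp u_j}_2\le1$ and $x_j=(s_j-t)p_j$. Using $Hv_j=Zv_j-tu_j$, we get
\begin{align*}
\norm{Q^\perp H}_2^2-\norm{Q^\perp B_0}_2^2&=2\langle Q^\perp\hat B,H\rangle-\norm{Q^\perp\hat B}_2^2\le\sum_{j\le k}\big\{2x_j(\delta-tp_j)-x_j^2\big\}\\
&\le\delta^2\sum_{j\le k}(1-p_j)^2\le\delta^2\sum_{j\le k}\norm{Qu_j}_2^2\le q\delta^2 .
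\end{align*}
As $\norm{Q^\perp B_0}_2\le\norm{VA-B_0}_2$, inequality \eqref{pyth} gives
\[
\norm H_2^2\le\norm{V(A-A_0)}_2^2+q\big\{(t+\delta)^2+\delta^2\big\}.
\]
The expression in braces is at most $(2+\sqrt2)T^2\le4T^2$, which proves \eqref{reg2}. \qed

\begin{thebibliography}{99}

\bibitem{BCW} A.~Belloni, V.~Chernozhukov and L.~Wang. Square-root lasso: pivotal recovery of sparse signals via conic programming. \textit{Biometrika} 98 (2011), 791--806.

\bibitem{BG} J.~Beyhum and E.~Gautier. Square-root nuclear norm penalized estimator for panel data models with approximately low-rank unobserved heterogeneity. arXiv:1904.09192.

\bibitem{BSW} F.~Bunea, Y.~She and M.~H.~Wegkamp. Optimal selection of reduced rank estimators of high-dimensional matrices. \textit{Ann. Statist.} 39 (2011), 1282--1309.

\bibitem{CCS} J.-F.~Cai, E.~J.~Cand\`es and Z.~Shen. A singular value thresholding algorithm for matrix completion. \textit{SIAM J. Optim.} 20 (2010), 1956--1982.

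\bibitem{DS} K.~R.~Davidson and S.~J.~Szarek. Local operator theory, random matrices and Banach spaces. In \textit{Handbook of the Geometry of Banach Spaces}, Vol.~I, North-Holland, 2001, 317--366.

\bibitem{DLZ} S.~Deng, X.~Li and Y.~Zhang. Alternating minimization for square root principal component pursuit. arXiv:2501.00471.

\bibitem{GK} S.~Ga\"iffas and O.~Klopp. High dimensional matrix estimation with unknown variance of the noise. \textit{Statist. Sinica} 27 (2017), 115--145. arXiv:1112.3055.

\bibitem{Hoeffding} W.~Hoeffding. A class of statistics with asymptotically normal distribution. \textit{Ann. Math. Statist.} 19 (1948), 293--325.

\bibitem{Klopp} O.~Klopp. Noisy low-rank matrix completion with general sampling distribution. \textit{Bernoulli} 20 (2014), 282--303.

\bibitem{KLT} V.~Koltchinskii, K.~Lounici and A.~B.~Tsybakov. Nuclear-norm penalization and optimal rates for noisy low-rank matrix completion. \textit{Ann. Statist.} 39 (2011), 2302--2329.

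\bibitem{LW} D.~Liu and H.~Weng. Sharp bounds for multiple models in matrix completion. arXiv:2411.13199.

\bibitem{RH} P.~Rigollet and J.-C.~H\"utter. \textit{High-Dimensional Statistics}. Lecture notes, arXiv:2310.19244.

\bibitem{SZ} T.~Sun and C.-H.~Zhang. Scaled sparse linear regression. \textit{Biometrika} 99 (2012), 879--898.

\bibitem{Tropp} J.~A.~Tropp. User-friendly tail bounds for sums of random matrices. \textit{Found. Comput. Math.} 12 (2012), 389--434.

\bibitem{Vershynin} R.~Vershynin. Introduction to the non-asymptotic analysis of random matrices. In \textit{Compressed Sensing: Theory and Applications}, Cambridge University Press, 2012, 210--268.

\bibitem{YM} Y.~Yang and C.~Ma. Optimal tuning-free convex relaxation for noisy matrix completion. arXiv:2207.05802.

\end{thebibliography}

\end{document}
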